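\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\height}{\operatorname{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bad}{\operatorname{Bad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Badly approximable vectors and $C^k$ curves]{Weighted badly approximable vectors, $C^k$ curves and number fields}
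\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field, every weight and every order of smoothness $k\geq1$, we determine exactly which sets of nonvanishing derivatives force the badly approximable points on a $C^k$ curve to form a winning set. In degree $d\geq3$, derivatives carrying half of the total weight suffice on $C^{d-1}$ curves, and $d-1$ cannot be lowered if the field has a real place. For curves whose constant coordinates carry more than half of the weight, we prove the winning property under a sharp Diophantine condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real number $x$ is \emph{badly approximable} when $q|qx-p|$ is bounded away from zero for $q\in\N$ and $p\in\Z$. These numbers form a null set, which Schmidt \cite{S} showed to be winning for a certain game. Einsiedler, Ghosh and Lytle \cite{EGL} proved an analogue for $C^1$ curves in the Minkowski space of a number field. Their main theorem concerns equal weights, and requires more than half of the coordinates of the curve to have nonzero derivative. We allow arbitrary weights and find the exact hypothesis of this kind. It turns out to depend on the smoothness of the curve.

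\subsection{Schmidt's Game}

Let $W\subset\R$ and $0<\alpha,\beta<1$. Players A and B take turns choosing closed intervals $A_0\supset B_0\supset A_1\supset\cdots$ with $|B_n|=\alpha|A_n|$ and $|A_{n+1}|=\beta|B_n|$. Player B wins if their common point lies in $W$. The set $W$ is \emph{winning} if, for some $\alpha$, Player B has a winning strategy for every $\beta$. The same then holds for every smaller $\alpha$.

In McMullen's absolute game \cite{M}, with parameter $0<\beta<1/3$, Player B instead deletes an interval of length at most $\beta|A_n|$. Player A chooses $A_{n+1}$, of length at least $\beta|A_n|$, in the rest of $A_n$. If for every $\beta$ Player B can make $\bigcap A_n$ meet $W$, then $W$ is \emph{absolute winning}. We use the following facts.
\begin{enumerate}
\item Absolute winning sets are winning. Winning sets are \emph{thick}, that is, of Hausdorff dimension $1$ in every interval.
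\item The class of absolute winning sets contains the complements of points, and is closed under countable intersections and affine bijections.
\end{enumerate}
A subset $W$ of an interval $I$ is called (absolute) winning if $W\cup(\R\setminus I)$ is.

\subsection{Diophantine approximation in number fields}

Fix a number field $K$ of degree $d$, with ring of integers $\O_K$ and set of archimedean places $S$. We identify $\sigma\in S$ with an embedding into $K_\sigma=\R$ or $\C$, and put $d_\sigma=[K_\sigma:\R]$ and $K_S=\prod_\sigma K_\sigma$. A \emph{weight} is a vector $\br=(r_\sigma)$ with $r_\sigma\geq0$ and $\sum d_\sigma r_\sigma=1$. We fix one, and write
\[
w(T)=\sum_{\sigma\in T}d_\sigma r_\sigma\qquad(T\subset S).
\]
Let $X=\SL_2(\O_K)\backslash\SL_2(K_S)$. For $y\in K_S$ and $\lambda\in\R^S$ put
\[
u(y)=\left(\begin{pmatrix}1&y_\sigma\\&1\end{pmatrix}\right)_{\sigma},\qquad
a(\lambda)=\left(\begin{pmatrix}2^{-\lambda_\sigma/2}&\\&2^{\lambda_\sigma/2}\end{pmatrix}\right)_{\sigma},\qquad g_t=a(t\br).
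\]
Up to a linear change of time, $g_t$ is the weighted flow of \cite{EGL}. Let $\bad(K,\br)$ be the set of $y$ for which $\{\SL_2(\O_K)u(y)g_t:t\geq0\}$ is bounded in $X$. If all $r_\sigma$ are positive, Dani's correspondence (\S\ref{sec:mahler}) shows that this means
\begin{equation}\label{eq:bad}
\inf_{p,q\in\O_K,\ q\neq0}\ \max_\sigma\|q\|_\br^{r_\sigma}|\sigma(q)y_\sigma+\sigma(p)|>0,
\qquad\text{where }\|q\|_\br=\max_\sigma|\sigma(q)|^{1/r_\sigma}.
\end{equation}
For a curve $\phi:[0,1]\to K_S$ and $\Lambda\in X$, we write $\Phi(x)=u(\phi(x))$ and study
\[
\cB(\phi,\Lambda)=\{x\in[0,1]:\{\Lambda\Phi(x)g_t:t\geq0\}\text{ is bounded}\}.
\]
For the identity coset this set is $\phi^{-1}(\bad(K,\br))$.

\subsection{Main Results}

Let $k\geq1$ be real. For $k\notin\Z$, the class $C^k$ is the H\"older class $C^{\lfloor k\rfloor,k-\lfloor k\rfloor}$. Write $x^+=\max(x,0)$. Given $T\subset S$, define for $\tau\geq0$
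\[
F(\tau)=\sum_{\sigma\in T}d_\sigma(r_\sigma\tau-1)^+-\sum_{\sigma\notin T}d_\sigma(r_\sigma\tau-k)^+,
\qquad T(\tau)=\{\sigma\in T:r_\sigma\tau>1\}.
\]
We call $T$ \emph{$k$-dominant} if $F\geq0$ and only finitely many zeros $\tau$ of $F$ satisfy $0<w(T(\tau))<\frac12$. As $F$ is piecewise linear, this is a finite check. Letting $\tau\to\infty$ shows that it implies $w(T)\geq\frac12$.

\begin{theorem}\label{thm:main1}
Let $k\geq1$ and $\Lambda\in X$.
\begin{enumerate}
\item[(a)] Let $\phi:[0,1]\to K_S$ be $C^k$. Suppose that for all but countably many $x$ the set $\{\sigma:\phi'_\sigma(x)\neq0\}$ contains a $k$-dominant set. Then $\cB(\phi,\Lambda)$ is absolute winning.
\item[(b)] If $T\subset S$ is not $k$-dominant, there is a $C^k$ curve $\phi$, with $\phi'_\sigma\equiv1$ for all $\sigma\in T$, such that $\cB(\phi,\Lambda)$ is not winning.
\end{enumerate}
\end{theorem}

For equal weights, $T$ is $k$-dominant exactly when $w(T)\geq\frac12$, whatever $k$ is. So (a) contains \cite[Theorem 1.1]{EGL}. The set $S$ is $1$-dominant for every weight, so (a) also extends \cite[Theorem 1.2]{EGL} from real quadratic fields to all fields.

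In general the smoothness matters. Take a totally real cubic field and the curves $(x,x,f(x))$, with $T=\{1,2\}$. If $r_1=r_2<r_3\leq2r_1$, then $T$ is $k$-dominant exactly for $k\geq r_3/r_1$. If $r_1=r_3>r_2>0$, it is $k$-dominant exactly for $k>1$. One order of smoothness serves all weights at once.

\begin{corollary}\label{cor:smooth}
Let $k=\max(1,d-1)$ and let $\phi$ be a $C^k$ curve with
\[
w(\{\sigma:\phi_\sigma'(x)\neq0\})\geq\tfrac12
\]
for all but countably many $x$. Then $\cB(\phi,\Lambda)$ is absolute winning for every $\Lambda$. The constant $\frac12$ cannot be lowered. If $d\geq3$ and $K$ has a real place, there is a weight for which the statement fails for every $1\leq k<d-1$.
\end{corollary}

For thickness we obtain a characterization of individual $C^1$ curves.

\begin{corollary}\label{cor:thick}
Let $\phi$ be any $C^1$ curve. Then $\cB(\phi,\Lambda)$ is thick in $[0,1]$ for every $\Lambda$ if and only if, on each subinterval, the places at which $\phi$ is constant have total weight at most $\frac12$.
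\end{corollary}

When the constant coordinates carry more than half of the weight, the answer depends on their values. Call a $C^1$ curve \emph{of type $T$} if $\phi_\sigma$ is constant for $\sigma\notin T$ and $\phi'_\sigma$ has at most countably many zeros for $\sigma\in T$. Every analytic curve has a type. Let $g'_t$ agree with $g_t$ outside $T$ and be the identity on $T$. With the height $\height$ of \S\ref{sec:mahler}, put
\[
\Delta(t)=2^{w(T)t/2}\min_{v\in\Lambda\setminus\{0\}}\height(v\Phi(0)g'_t).
\]

\begin{theorem}\label{thm:main2}
Let $\Lambda\in X$, let $w(T)>0$ and let $\phi$ be of type $T$.
\begin{enumerate}
\item[(a)] If $\inf_{t\geq0}\Delta(t)=0$, then $\cB(\phi,\Lambda)$ is empty.
\item[(b)] If $\Delta(t)/(\log t)^\kappa\to\infty$ for every $\kappa>0$, then $\cB(\phi,\Lambda)$ is absolute winning.
\item[(c)] If $w(T)<\frac12$, no single $\kappa$ suffices in {\rm(b)}. For every $\kappa>0$ there is a line segment of type $T$ with $\Delta(t)\gg(\log t)^\kappa$ for large $t$, whose set $\cB$ is not winning.
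\end{enumerate}
\end{theorem}

For algebraic constants, only the obvious obstruction remains.

\begin{corollary}\label{cor:roth}
Let $\phi$ be of type $T$, with $w(T)>0$, and suppose that its constant coordinates are algebraic numbers. If some $\xi\in K$ satisfies $w(\{\sigma:\phi_\sigma\equiv\sigma(\xi)\})>\frac12$, then $\phi^{-1}(\bad(K,\br))$ is empty. Otherwise it is absolute winning.
\end{corollary}

\noindent Remarks:
\begin{enumerate}
\item The absolute winning sets above may be intersected over countably many weights and lattices. This gives versions of Schmidt's conjecture on curves over any number field. The original conjecture was proved by Badziahin, Pollington and Velani \cite{BPV}. For nondegenerate analytic curves in $\R^n$, see \cite{BNY}.
\item The closest earlier work after \cite{EGL} is that of Kleinbock and Ly \cite{KL}. For equal weights and the standard lattice they obtained absolute winning, allowing countably many exceptional $x$. Their main theorem also accounts for $w(T)=\frac12$ in that setting. Khalil \cite{Kh} treated curves in more general homogeneous spaces, for flows which expand all moving coordinates at the same rate.
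\item For unequal weights, the hyperplane absolute winning property in the ambient space is due to An, Ghosh, Guan and Ly \cite{AGGL} for totally real fields. See Sawant \cite{Sa} for totally imaginary fields, and Wu \cite{W} for general homogeneous spaces. This property does not pass to curves.
\item In $\R^n$, Diophantine conditions on lines and affine subspaces appear in \cite{BPV,An,DS}. Theorem \ref{thm:main2} is a counterpart for number fields.
\item We take the height function and Lemma \ref{lem:line} from \cite{EGL}. The idea of removing dangerous intervals many rounds in advance goes back to \cite{BPV,An}. As in \cite{AGGL}, we carry it out with the potential game of \cite{FSU}. The proof of Lemma \ref{lem:ld} adapts the standard estimate for random walks on expanders \cite{AKS}.
\end{enumerate}

\section{Mahler's Criterion and Dani's Correspondence}\label{sec:mahler}

We identify $\SL_2(\O_K)g$ with the lattice $\O_K^2g\subset K_S^2$ of row vectors. A vector $v$ has components $v_\sigma=(q_\sigma,p_\sigma)$, measured in the maximum norm. Its height is
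\[
\height(v)=\prod_\sigma\|v_\sigma\|^{d_\sigma}.
\]
We recall three facts from \cite[\S2]{EGL}. Nonzero lattice vectors have nonzero height. Such a vector has a unit multiple of norm $\asymp\height(v)^{1/d}$. A subset of $X$ is bounded if and only if the heights, or equivalently the norms, of the nonzero vectors of its lattices have a positive lower bound.

In particular, only finitely many lines $Kv$ contain a nonzero vector of $\Lambda$ of height below a given bound. Each line $Kv$ contains a nonzero lattice vector of least height, which we call \emph{minimal}. Since $\height(\xi v)=|N_{K/\Q}(\xi)|\height(v)$, the group action preserves minimality.

\begin{lemma}\label{lem:line}
If $v,v'\in\Lambda$ are independent over $K$, then $\height(v)\height(v')\geq2^{-d}$.
\end{lemma}

\begin{proof}
Their determinant is a nonzero element of $\O_K$. Its absolute value at $\sigma$ is at most $2\|v_\sigma\|\|v'_\sigma\|$.
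\end{proof}

For a fixed vector of nonzero height, the definition gives
\begin{equation}\label{eq:single}
\height(vg_t)\asymp_v2^{(1/2-w(\{\sigma:\,p_\sigma=0\}))t}\qquad(t\geq0).
\end{equation}

Let us check \eqref{eq:bad} for positive weights. Suppose $(q,p)\in\O_K^2$ is nonzero and $(q,p)u(y)g_t$ has norm less than $\e<1$ for some $t\geq0$. Then $q\neq0$ and $\|q\|_\br\leq2^{t/2}$, so the maximum in \eqref{eq:bad} is less than $\e$. Conversely, if that maximum is less than $\e$, define $t\geq0$ by $2^{t/2}=\e^{-1/2}\|q\|_\br$. The component of $(q,p)u(y)g_t$ at $\sigma$ then has norm at most $\e^{r_\sigma/2}$.

\section{A strategy for Player B}\label{sec:strategy}

Throughout this section we assume that
\begin{equation}\label{eq:standing}
w(T)>0,\qquad\phi_\sigma\text{ is bi-Lipschitz for }\sigma\in T,\qquad\phi_\sigma\in C^k\text{ for }\sigma\notin T.
\end{equation}
Implied constants may depend on $K,\br,k,\phi$ and $\Lambda$. A \emph{dyadic interval of level $n$} is an interval $[i2^{-n},(i+1)2^{-n}]$ contained in $I=[0,1]$. The letter $J$ always denotes a dyadic interval.

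\subsection{Avoiding points}

\begin{lemma}\label{lem:game}
For each $J$ let $\cP(J)\subset\R\times(0,\infty)$ be countable, and suppose that $\sup_J\sum_{(z,\rho)\in\cP(J)}\rho^\gamma<\infty$ for every $\gamma>0$. Let $W$ be the set of $x\in I$ for which there is $\delta>0$ with
\[
|x-z|\geq\delta\rho|J|\qquad\text{for all }J\ni x\text{ and }(z,\rho)\in\cP(J).
\]
Then $W$ is absolute winning.
\end{lemma}

\begin{proof}
In the potential game with parameters $0<\beta<1$ and $\gamma>0$, Player A chooses nested closed intervals $A_n$ with radii $\rho_{n+1}\geq\beta\rho_n$. After each move, Player B marks countably many intervals, the $\gamma$-th powers of whose radii sum to at most $(\beta\rho_n)^\gamma$. Player B wins if $\rho_n\not\to0$, or if the limit point lies in the target set or in a marked interval. By \cite[Theorem C.8]{FSU}, a set is absolute winning if Player B can win for all $\beta,\gamma$.

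In round $n\geq1$, Player B considers all $J$ meeting $A_n$ with $\beta\rho_n<|J|\leq\rho_n$, and in round $0$ all $J$ with $|J|>\beta\rho_0$. For these $J$ and all $(z,\rho)\in\cP(J)$, the interval with centre $z$ and radius $\delta\rho|J|$ is marked. The number of $J$ per round is bounded, so all moves are legal if $\delta$ is small in terms of $\beta,\gamma,\rho_0$. If $\rho_n\to0$, every $J$ containing the limit point is considered in some round.
\end{proof}

\subsection{Controlled places}

For $v\in\Lambda\setminus\{0\}$ put $f_\sigma=q_\sigma\phi_\sigma+p_\sigma$, so that $v\Phi(x)$ has components $(q_\sigma,f_\sigma(x))$. Let $M_\sigma(J)=\sup_J|f_\sigma|$. Put $m=\lceil k\rceil-1$. Fix $L\geq1$ such that, for $\sigma\notin T$, the function $\phi_\sigma^{(m)}$ is H\"older with exponent $k-m$ and constant $L/2$.

\begin{lemma}\label{lem:newton}
Suppose that $\sigma\in T$, or $\phi_\sigma$ is constant, or $M_\sigma(J')\geq L|q_\sigma||J'|^k$. Then there is a set $\Xi\subset J'$ of at most $k$ points such that
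\[
|f_\sigma(x)|\gg\delta^kM_\sigma(J)
\]
whenever $x\in J\subset J'$, $0<\delta\leq1$ and $\dist(x,\Xi)\geq\delta|J|$.
\end{lemma}

\begin{proof}
We drop the index $\sigma$. The constant case is trivial. If $\sigma\in T$, let $x_1$ minimize $|f|$ on $J'$. Then $|f(x)|\asymp|f(x_1)|+|q||x-x_1|$, and $\Xi=\{x_1\}$ works.

In the third case put $f_0=f$. Recursively, let $x_{i+1}$ minimize $|f_i|$ on $J'$, with minimum $c_i$, and for $i<m$ let $f_{i+1}(x)$ be the divided difference $f[x_1,\dots,x_{i+1},x]$. By the Hermite--Genocchi formula these functions are continuous, and $|f_m|\leq c_m+\frac L2|q||J'|^{k-m}$. Since $f_i(x)=f_i(x_{i+1})+(x-x_{i+1})f_{i+1}(x)$, minimality gives
\[
|f_i(x)|\leq c_i+|x-x_{i+1}||f_{i+1}(x)|\leq3|f_i(x)|.
\]
Put $\Pi_i(x)=\prod_{1\leq l\leq i}|x-x_l|$ and $\Sigma=\sum_{i=0}^mc_i\Pi_i$. Iterating, we get
\[
3^{-m}\Sigma\leq|f|\leq\Sigma+\tfrac12M(J')|J'|^{-m}\Pi_m\qquad\text{on }J'.
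\]
Taking suprema gives $M(J')\leq2\sum c_i|J'|^i$. As $|J'|^{i-m}\Pi_m\leq\Pi_i$, it follows that $|f|\leq2\Sigma$. Take $\Xi=\{x_1,\dots,x_m\}$. For $x$ as in the statement and $x'\in J$, we have $|x'-x_l|\leq2\delta^{-1}|x-x_l|$. Hence $\Sigma(x')\leq(2/\delta)^m\Sigma(x)$.
\end{proof}

Say that $\sigma$ is \emph{controlled} on $J$, for the vector $v$, if the hypothesis of Lemma \ref{lem:newton} holds for some dyadic $J'\supseteq J$. For each controlled place apply the lemma to the largest such $J'$, and let $\Xi(v,J)$ be the union of the resulting sets. We make one choice for each triple $(Kv,\sigma,J')$. Thus $\Xi(v,J)$ has at most $dk$ points and depends on $v$ only through $Kv$. On passing to a subinterval the set of controlled places can only grow, and if it stays the same then so does $\Xi(v,J)$.

Put $M'_\sigma(J)=M_\sigma(J)$ if $\sigma$ is controlled on $J$, and $M'_\sigma(J)=0$ otherwise. Define
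\[
h_\sigma=\max\bigl(2^{-r_\sigma t/2}|q_\sigma|,\ 2^{r_\sigma t/2}M'_\sigma(J)\bigr),\qquad h(v,J,t)=\prod_\sigma h_\sigma^{d_\sigma}.
\]
This is the height which Player B can secure on $J$. Indeed, for $0<\delta\leq1$, Lemma \ref{lem:newton} gives
\begin{equation}\label{eq:secure}
\height(v\Phi(x)g_t)\gg\delta^{dk}h(v,J,t)\qquad\text{if }x\in J\text{ and }\dist(x,\Xi(v,J))\geq\delta|J|.
\end{equation}
Call $J$ \emph{live} for $v$ if $\dist(J',\Xi(v,J'))\leq|J'|$ for every dyadic $J'\supseteq J$. This also depends only on $Kv$.

\begin{lemma}\label{lem:live}
For every $v$, $J^*$ and $j\geq0$, there are $O((j+1)^d)$ live intervals $J\subset J^*$ with $|J|=2^{-j}|J^*|$.
\end{lemma}

\begin{proof}
We prove the bound $O((j+1)^b)$ by induction on the number $b$ of places not controlled on $J^*$. At each level, only $O(1)$ live subintervals have the same controlled places as $J^*$, because each lies within its own length of $\Xi(v,J^*)$. Every other live $J$ lies in a half of one of these intervals, and on that half more places are controlled. There are $O(j)$ such halves, and the induction hypothesis applies to each.
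\end{proof}

\subsection{Comparing heights}

Define $\ell_\sigma(J)\in[0,\infty]$ by
\[
2^{-\ell_\sigma(J)}=\begin{cases}|J|&\text{if }\sigma\in T,\\0&\text{if $\phi_\sigma$ is constant on }I,\\\min\bigl(1,\max(\diam\phi_\sigma(J),|J|^k)\bigr)&\text{otherwise.}\end{cases}
\]
Thus $\diam\phi_\sigma(J)\ll2^{-\ell_\sigma(J)}\ll|J|$. If $J\subset J^*$ and $|J|=2^{-j}|J^*|$, then
\begin{equation}\label{eq:doubling}
\ell_\sigma(J^*)\leq\ell_\sigma(J)\leq\ell_\sigma(J^*)+kj+O(1).
\end{equation}
Only the upper bound in the third case needs proof. Take $x_0\in J$. The Taylor polynomial of degree $m$ of $\phi_\sigma-\phi_\sigma(x_0)$ at $x_0$ is $O(2^{-\ell_\sigma(J)})$ on $J$, hence $O(2^{mj-\ell_\sigma(J)})$ on $J^*$. The remainder on $J^*$ is $O(2^{kj}|J|^k)$, and the bound follows.

Now put
\begin{gather*}
t_0(J)=\min_{r_\sigma>0}\ell_\sigma(J)/r_\sigma,\qquad e_\sigma(J,t)=(r_\sigma t-\ell_\sigma(J))^+,\\
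g(J,t)=a(\lambda),\quad\text{where }\lambda_\sigma=\min(r_\sigma t,\ell_\sigma(J))=r_\sigma t-e_\sigma(J,t).
\end{gather*}
Note that $t_0(I)=0$, and that $0\leq t_0(J)-t_0(J^*)\ll j+1$ by \eqref{eq:doubling}. Call $\sigma$ \emph{flat} on $J$ if $\sigma\notin T$ and $\diam\phi_\sigma(J)<2L|J|^k$. The \emph{gain} is
\[
E(J,t)=\sum_{\sigma\text{ not flat}}d_\sigma e_\sigma(J,t)-\sum_{\sigma\text{ flat}}d_\sigma e_\sigma(J,t).
\]
None of these quantities depends on $v$.

\begin{lemma}\label{lem:compare}
Let $t\geq0$, $x\in J\subset J^*$, $x^*\in J^*$ and $|J|=2^{-j}|J^*|$. Then
\begin{align}
\height(v\Phi(x^*)g(J^*,t))&\ll2^{(dkj-E(J,t))/2}\,h(v,J,t),\label{eq:gain}\\
h(v,J,t)&\ll2^{(t-t_0(J))^+}\height(v\Phi(x)g_t).\label{eq:start}
\end{align}
\end{lemma}

\begin{proof}
The component of $v\Phi(x)g(J,t)$ at $\sigma$ is $(2^{-\lambda_\sigma/2}q_\sigma,2^{\lambda_\sigma/2}f_\sigma(x))$.

Suppose $\sigma$ is not flat. Since $M_\sigma(J)\geq\frac12|q_\sigma|\diam\phi_\sigma(J)$, the place is controlled and $M_\sigma(J)\gg|q_\sigma|2^{-\ell_\sigma(J)}$. The second entry has size at most $2^{\lambda_\sigma/2}M_\sigma(J)\leq2^{-e_\sigma/2}h_\sigma$. The first is also $O(2^{-e_\sigma/2}h_\sigma)$. This is clear if $e_\sigma=0$, and otherwise follows from $\lambda_\sigma=\ell_\sigma(J)$.

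Suppose $\sigma$ is flat. The first entry has size at most $2^{e_\sigma/2}h_\sigma$. If $\sigma$ is controlled, the second has size at most $h_\sigma$. If not, then $|f_\sigma(x)|\leq L|q_\sigma||J|^k\leq L|q_\sigma|2^{-\lambda_\sigma}$, so the second is at most $L$ times the first.

Multiplying, we get $\height(v\Phi(x)g(J,t))\ll2^{-E(J,t)/2}h(v,J,t)$. By \eqref{eq:doubling}, replacing $g(J,t)$ by $g(J^*,t)$ costs a factor $O(2^{dkj/2})$. Replacing $x$ by $x^*$ then costs $O(1)$, because $g(J^*,t)^{-1}u(\phi(x^*)-\phi(x))g(J^*,t)$ is bounded. This proves \eqref{eq:gain}.

Finally, $M_\sigma(J)\ll|f_\sigma(x)|+|q_\sigma|2^{-\ell_\sigma(J)}$, so $h_\sigma\ll2^{e_\sigma}\|(v\Phi(x)g_t)_\sigma\|$. As $e_\sigma\leq r_\sigma(t-t_0(J))^+$, we obtain \eqref{eq:start}.
\end{proof}

\subsection{The strategy}

Put $h_*(v,J)=\inf_{t\geq t_0(J)}h(v,J,t)$. By \eqref{eq:gain}, a vector which becomes dangerous with a large gain can be detected many levels earlier.

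\begin{proposition}\label{prop:strategy}
Let $V\subset\Lambda\setminus\{0\}$, let $C\geq1$, and let $Z\subset[0,\infty)$ be finite. Suppose that whenever $v\in V$, $J$ has level $n$ and $h_*(v,J)<1$, there is $t\in[0,C(n+1)]$ with
\begin{equation}\label{eq:hyp}
h(v,J,t)\leq Ch_*(v,J),\qquad\dist\bigl(t,\{t_0(J)\}\cup nZ\bigr)\leq C(E(J,t)+1).
\end{equation}
Then $\{x\in I:\inf_{v\in V,\,t\geq0}\height(v\Phi(x)g_t)>0\}$ is absolute winning.
\end{proposition}

\begin{proof}
Constants may now depend on $C$ and $Z$. Note that \eqref{eq:hyp} forces $E(J,t)\geq-1$. For $J=J^*=I$ we have $t\leq C$, so \eqref{eq:gain} shows that $h_*(v,I)\gg1$ on $V$. Fix a small $\e_1\in(0,1)$ below this bound.

Call a pair $(v,J)$ \emph{dangerous} if $v\in V$, $h_*(v,J)<\e_1$, and the dyadic parent $\hat J$ of $J$ is live for $v$. For such a pair, with $J$ of level $n$, choose $t$ as in the hypothesis. Put
\[
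j=\min\bigl(n,\lfloor E(J,t)^+/(dk)\rfloor\bigr),
\]
and let $J^*\supseteq J$ have level $n-j$. We \emph{assign} the pair to $(J^*,j)$.

Fix $(J^*,j)$ and $x^*\in J^*$, and consider the pairs assigned to it. If $j=n$, then $t\ll j+1$. If $j<n$, then $E(J,t)\ll j+1$, so $t$ lies within $O(j+1)$ of $\{t_0(J^*)\}\cup nZ$. In both cases $\lfloor t\rfloor$ takes $O(j+1)$ values. By \eqref{eq:gain},
\[
\height\bigl(v\Phi(x^*)g(J^*,\lfloor t\rfloor)\bigr)\ll\e_1.
\]
If $\e_1$ is small enough, Lemma \ref{lem:line} shows that $\lfloor t\rfloor$ determines $Kv$. For each line, Lemma \ref{lem:live} leaves $O((j+1)^d)$ choices of $\hat J$. Hence the union $\Xi(J^*,j)$ of the sets $\Xi(v,\hat J)$ over these pairs has $O((j+1)^{d+1})$ points. So Lemma \ref{lem:game} applies to
\[
\cP(J^*)=\{(z,2^{-j}):j\geq0,\ z\in\Xi(J^*,j)\}.
\]
For every $x$ in the resulting absolute winning set, there is $\delta\in(0,1]$ with
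\begin{equation}\label{eq:avoid}
\dist(x,\Xi(v,\hat J))\geq\delta|\hat J|\qquad\text{for all dangerous $(v,J)$ with }x\in J.
\end{equation}

Suppose that such an $x$ satisfies $\height(v\Phi(x)g_t)<\e$ for some $v\in V$ and $t\geq0$, where $\e$ is small in terms of $\delta$ and $\e_1$. Choose nested dyadic intervals $J_i\ni x$ of level $i$. The sequence $t_0(J_i)$ starts at $0$, is nondecreasing with bounded steps, and tends to infinity. Let $n_1$ be the last index with $t_0(J_{n_1})\leq t$. Then \eqref{eq:start} gives $h_*(v,J_{n_1})<\e_1$.

Let $n\leq n_1$ be the first index with $h_*(v,J_n)<\e_1$, so that $n\geq1$. For $i<n$ we have $h(v,J_i,t)\geq\e_1$, and \eqref{eq:secure} forces $\dist(x,\Xi(v,J_i))<\delta|J_i|$. Thus $J_{n-1}$ is live and $(v,J_n)$ is dangerous. The case $i=n-1$ now contradicts \eqref{eq:avoid}.
\end{proof}

\section{A special case}

We first treat curves of type $T$. Put $\omega=w(T)/2>0$ and $\omega'=\frac12-\omega$, and let
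\[
\Delta_v(t)=2^{\omega t}\height(v\Phi(0)g'_t).
\]
Replacing $\Phi(0)$ by $\Phi(x)$ changes $\Delta_v$ by a bounded factor, since $u(\phi(x)-\phi(0))$ commutes with $g'_t$.

\subsection{Proof of Theorem \ref{thm:main2}(a) and (b)}\label{sec:special}

Part (a) follows from $\height(v\Phi(x)g_t)\ll\Delta_v(t)$.

Outside a countable set, $[0,1]$ is covered by countably many closed intervals on which the coordinates in $T$ are bi-Lipschitz. For (b) we may treat each separately. After rescaling, we therefore assume \eqref{eq:standing} with $k=1$. For $J$ of level $n$ we then have
\[
g(I,t)=g'_t,\qquad E(J,t)=\sum_{\sigma\in T}d_\sigma(r_\sigma t-n)^+\geq2\omega t-dn.
\]
So \eqref{eq:gain}, with $J^*=I$, gives
\begin{equation}\label{eq:global}
h(v,J,t)\gg2^{-dn}\Delta_v(t).
\end{equation}

The function $\psi_v(t)=\log_2\Delta_v(t)-\omega t/2$ is convex and $1$-Lipschitz. Let $V$ consist of those $v$ with $\psi_v>0$ on $[0,\infty)$. For $v\in V$ we get $h(v,J,t)\gg2^{\omega t/2-dn}$. If $h_*(v,J)<1$, this infimum is therefore attained at some $t\ll n+1$. Also $E(J,t)\gg t-t_0(J)$ for $t\geq t_0(J)$. Hence Proposition \ref{prop:strategy} applies to $V$, with $Z=\varnothing$. This step uses no hypothesis on $\Delta$.

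Let $v_1,v_2,\dots$ be minimal vectors of the lines which contain a nonzero lattice vector outside $V$. Choose $t_i\geq0$ with $\psi_{v_i}(t_i)\leq0$. A bound on $t_i$ bounds $\height(v_i)$, so only finitely many $t_i$ lie in a bounded set. We may thus assume $t_1\leq t_2\leq\cdots$. Put $M_i=\inf_{t\geq0}\Delta_{v_i}(t)$, which is positive under the hypothesis of (b).

Suppose the sequence is infinite. Lemma \ref{lem:line} gives $\psi_{v_i}(t)+\psi_{v_{i-1}}(t)\geq\omega t-d$, whence
\[
t_i-t_{i-1}\geq\psi_{v_i}(t_{i-1})\geq\omega t_{i-1}-d.
\]
So $\log t_i\gg i$ for large $i$. For such $i$, convexity gives $\psi_{v_i}\geq\omega t_{i-1}-d$ on $[0,t_{i-1}]$. On $[t_{i-1},\infty)$ we use $\Delta_{v_i}\geq\Delta$. It follows that $M_i$ grows faster than every power of $i$.

In either case $\sum M_i^{-\gamma}<\infty$ for all $\gamma>0$. Apply Lemma \ref{lem:game} with only $\cP(I)$ nonempty. On an absolute winning set of $x$, there is $\delta>0$ with $\dist(x,\Xi(v_i,I))\geq\delta M_i^{-1/d}$ for all $i$. For such $x$, \eqref{eq:secure} and \eqref{eq:global} give $\height(v_i\Phi(x)g_t)\gg\delta^d$ for all $i$ and $t\geq0$. Intersecting with the set obtained for $V$ proves (b). \qed

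\subsection{Proof of Corollary \ref{cor:roth}}

The first assertion follows from \eqref{eq:single}, applied to $(q,p)\Phi(x)$ with $-p/q=\xi$. For the second we localize as above, and show that the sequence $(v_i)$ is finite.

Let $\theta_\sigma$, $\sigma\notin T$, be the constant coordinates, and put $\eta=\omega/4$. Roth's theorem over $K$ \cite[Theorem 6.2.3]{BG} says that all but finitely many $\xi\in K$ satisfy
\[
\prod_{\sigma\notin T}\min(1,|\sigma(\xi)-\theta_\sigma|)^{d_\sigma}\geq H_K(\xi)^{-2-\eta},
\]
where $H_K$ is the Weil height relative to $K$. Let $v=(q,p)\in\O_K^2$ with $q\neq0$, and let $\xi=-p/q$. Then $H_K(\xi)\leq\height(v)$, and
\[
\height(v\Phi(0)g'_t)\asymp2^{\omega't}\height(v)\,\Pi,\qquad
\Pi=\prod_{\sigma\notin T}\max\bigl(2^{-r_\sigma t},\min(1,|\sigma(\xi)-\theta_\sigma|)\bigr)^{d_\sigma}.
\]
Outside finitely many lines we therefore have
\[
\Pi\geq\max\bigl(\height(v)^{-2-\eta},2^{-2\omega't}\bigr)\geq\height(v)^{-1}2^{-2\omega't(1+\eta)/(2+\eta)}.
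\]
This gives $\height(v\Phi(0)g'_t)\gg2^{-\eta t}$, so $\psi_v(t)\geq\omega t/4-O(1)$. Thus the $t_i$ are bounded and the sequence is finite.

Discard the finitely many $x$ at which some $f_\sigma$, $\sigma\in T$, vanishes for some $v_i$. For the remaining $x$, the hypothesis and \eqref{eq:single} show that each $\height(v_i\Phi(x)g_t)$ is bounded below. The vectors of $V$ were handled in \S\ref{sec:special}. \qed

\subsection{Proof of Theorem \ref{thm:main2}(c)}

We first choose $x_i\in[0,1]$ so that the complement of
\[
R=\{x:|x-x_i|\leq i^{-\kappa-1}\text{ for infinitely many }i\}
\]
is not winning. Let $\alpha=1/M$ with $M\geq2$ an integer, and let $\beta\leq\frac12$. Player A starts with $[0,1]$. The interval $A_{n+1}$ can always be centred at one of $2M+1$ equally spaced points of $A_n$, since one of them lies in the middle half of $B_n$. For small $\beta$, this forces the outcome into a set $C_M$ of upper box dimension less than $1/(\kappa+1)$. For large $N$, the set $C_M$ is covered by $N$ intervals of radius $(2N)^{-\kappa-1}$, whose centres we use as $x_{N+1},\dots,x_{2N}$. Doing so on disjoint blocks of indices, infinitely often for each $M$, gives $\bigcup_MC_M\subset R$.

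Our segment will have $\phi_\sigma(x)=x$ on $T$ and $\phi(0)=\theta$, with $\theta$ supported on $U=\{\sigma\notin T:r_\sigma>0\}$. We construct approximations $\theta^i$ and times $s_i$, starting from $\theta^1=0$ and $s_1=0$, such that $\Lambda_i=\Lambda u(\theta^i)g'_{s_i}$ stays in a fixed compact set.

The covering radius of $\Lambda_i$ is then bounded. Let $Q$ be a large constant times $i^{\kappa+1}$. Choose $z=(q,p)\in\Lambda_i$ at bounded distance from the vector with components $(Q,-Qx_i)$ on $T$ and $(Q,0)$ elsewhere. The numbers $\xi_\sigma=-p_\sigma/q_\sigma$ satisfy $|\xi_\sigma-x_i|\leq i^{-\kappa-1}$ on $T$, and $|\xi_\sigma|\leq1$ elsewhere. Replace $z$ by a minimal vector of its line, which does not change the $\xi_\sigma$.

Given $l>0$, put $y_\sigma=\xi_\sigma+2^{-r_\sigma l}$ on $U$ and $y_\sigma=0$ elsewhere. Then
\[
\height(zu(y)g'_t)=N_i2^{\omega'(|t-l|-l)}\qquad(t\geq0),
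\]
where $1\ll N_i\ll Q^d$ and $N_i$ does not depend on $l$. For $i=1$ take $l$ very large. For $i\geq2$, using $\omega'>\omega$, define $l$ by
\[
2^{\omega(s_i+l)}N_i2^{-\omega'l}=i^\kappa.
\]
Put $\theta^{i+1}_\sigma=\theta^i_\sigma+2^{-r_\sigma s_i}y_\sigma$ and $s_{i+1}=s_i+2l-(\log_2N_i)/\omega'$. For $i\geq2$ we have $l=\omega s_i/(\omega'-\omega)+O(\log i)$. If the first $l$ is large enough, it follows inductively that $0<l<s_{i+1}-s_i$ and that $s_i$ grows geometrically, with $\log s_i\asymp i$. The lattice $\Lambda_{i+1}$ has a minimal vector of height $1$. By Lemma \ref{lem:line}, all its nonzero vectors have height at least $2^{-d}$, so the induction continues.

Let $\theta=\lim\theta^i$. Since $|\theta_\sigma-\theta^{i+1}_\sigma|\ll2^{-r_\sigma s_{i+1}}$, replacing $\theta$ by $\theta^{i+1}$ changes heights by a bounded factor up to time $s_{i+1}$. Let $v\in\Lambda$ correspond to $z$, where $i\geq2$. On $[s_i,s_{i+1}]$ we have $\Delta_v\gg i^\kappa$, and $\Delta_v(s_i+l)\asymp i^\kappa$. For $v'\notin Kv$, Lemma \ref{lem:line} gives $\Delta_{v'}\gg2^{\omega s_i}Q^{-d}\gg i^\kappa$ on this interval. Thus $\Delta(t)\gg(\log t)^\kappa$.

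Finally, let $|x-x_i|\leq i^{-\kappa-1}$ and $t=s_i+l$. At a place $\sigma\in T$ with $r_\sigma>0$, the component of $v\Phi(x)g_t$ has norm $O(i^{-\kappa-1}2^{r_\sigma t/2}\|v_\sigma\|)$. Hence $\height(v\Phi(x)g_t)\ll i^{-\kappa-1}\Delta_v(t)\ll1/i$. So $\cB(\phi,\Lambda)$ does not meet $R$. \qed

\section{Proof in the general case}

For $w(T)\geq\frac12$, define
\[
\tau_0=1/\max_{\sigma\in T}r_\sigma,\qquad\tau_1=\inf\{\tau:w(T(\tau))\geq\tfrac12\},\qquad T_1=\{\sigma\in T:r_\sigma\tau_1\geq1\}.
\]
Then $w(T_1)\geq\frac12$, and $0<w(T(\tau))<\frac12$ holds exactly for $\tau\in(\tau_0,\tau_1]$.

\begin{proposition}\label{prop:local}
If \eqref{eq:standing} holds and $T$ is $k$-dominant, then $\cB(\phi,\Lambda)$ is absolute winning.
\end{proposition}

\begin{proof}
The first sum in $F(\tau_0)$ vanishes. Since $F\geq0$, so does the second. Thus $r_\sigma\tau_0\leq k$ for $\sigma\notin T$. The zeros of $F$ in $[\tau_0,\tau_1]$ form a finite nonempty set $Z$, and piecewise linearity gives $F(\tau)\gg\dist(\tau,Z)$ on this interval. We check the hypothesis of Proposition \ref{prop:strategy} for $V=\Lambda\setminus\{0\}$.

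Let $J$ have level $n$, and put $t_1=n\tau_1\geq n\tau_0\geq t_0(J)$. For $\sigma\in T_1$ we have $M'_\sigma(J)\gg2^{-n}|q_\sigma|\geq2^{-r_\sigma t_1}|q_\sigma|$. So for $t\geq t_1$,
\[
h_\sigma(t)\gg2^{r_\sigma(t-t_1)/2}h_\sigma(t_1)\quad(\sigma\in T_1),\qquad
h_\sigma(t)\geq2^{-r_\sigma(t-t_1)/2}h_\sigma(t_1)\quad(\sigma\notin T_1).
\]
As $w(T_1)\geq\frac12$, we get $h(v,J,t)\gg h(v,J,t_1)$. Hence a minimizer $t$ of $h(v,J,\cdot)$ on $[t_0(J),t_1]$ satisfies $h(v,J,t)\ll h_*(v,J)$.

It remains to bound the gain at this $t$. A flat place has $\ell_\sigma(J)\geq kn-O(1)$, so $e_\sigma\leq(r_\sigma t-kn)^++O(1)$. Below, $c>0$ is a constant. If $t>n\tau_0$, then $n\geq1$ and
\[
E(J,t)\geq nF(t/n)-O(1)\geq c\dist(t,nZ)-O(1).
\]
If $t\leq n\tau_0$, then $e_\sigma=O(1)$ at every flat place. Using the place at which $t_0(J)$ is attained, we get
\[
E(J,t)\geq\sum_\sigma d_\sigma e_\sigma-O(1)\geq c\,(t-t_0(J))-O(1).
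\]
This proves \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}(a)]
If $\phi'_\sigma(x)\neq0$, then $\phi_\sigma$ is bi-Lipschitz near $x$. So, outside a countable set, $[0,1]$ is covered by countably many closed intervals to which Proposition \ref{prop:local} applies after rescaling. The countable intersection property finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Let $w(T)\geq\frac12$ and $k\geq\max(1,d-1)$. We show that $T$ is $k$-dominant. If the second sum in $F(\tau)$ vanishes, then $F(\tau)\geq0$, with equality only if $T(\tau)=\varnothing$. Otherwise $T\neq S$, and the second sum is at most $\tau/2-k$. The first is at least $\tau/2-(d-1)$. So again $F(\tau)\geq0$, and equality requires $r_\sigma\tau\geq1$ for all $\sigma\in T$. Apart from finitely many $\tau$, this means $T(\tau)=T$. Now apply Theorem \ref{thm:main1}(a).

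Both sharpness statements follow from Theorem \ref{thm:main1}(b). A set of weight less than $\frac12$ is never dominant. If $\sigma_0$ is real, take $T=S\setminus\{\sigma_0\}$, $r_{\sigma_0}=\frac12$, and $r_\sigma=1/(2d-2)$ on $T$. Then $w(T)=\frac12$, while $F(2d-2)=k-(d-1)<0$ for $k<d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thick}]
Assume the condition. Shrinking a given interval once for each place, we reach an interval on which every coordinate is constant or bi-Lipschitz. The bi-Lipschitz places have weight at least $\frac12$, so they form a $d$-dominant set by the preceding proof. Proposition \ref{prop:local} applies with $k=d$.

Conversely, suppose that places of total weight greater than $\frac12$ are constant on an interval containing $x_0$. For $\Lambda=\O_K^2u(-\phi(x_0))$, this interval misses $\cB(\phi,\Lambda)$, by \eqref{eq:single} applied to $(1,0)u(\phi(x)-\phi(x_0))$.
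\end{proof}

\section{A counterexample}

We prove Theorem \ref{thm:main1}(b). If $w(T)<\frac12$, choose $v\in\Lambda$ with all $q_\sigma\neq0$. Put $\phi_\sigma(x)=x$ on $T$ and $\phi_\sigma=-p_\sigma/q_\sigma$ elsewhere. Then $\cB(\phi,\Lambda)$ is empty by \eqref{eq:single}.

Now let $w(T)\geq\frac12$. Then $F$ is nondecreasing on $[\tau_1,\infty)$. Since $T$ is not $k$-dominant, either $F<0$ on a subinterval of $(0,\tau_1)$, or $F=0$ on a subinterval of $(\tau_0,\tau_1)$. Put $k_\sigma=1$ on $T$ and $k_\sigma=k$ elsewhere. In both cases we find $0<\tau'<\tau''<\tau_1$ such that, on $[\tau',\tau'']$, we have $F\leq0$, the set $P=\{\sigma:r_\sigma\tau>k_\sigma\}$ is constant, and $U=P\setminus T$ is nonempty. The set $Q=\{\sigma\notin P:r_\sigma>0\}$ is also nonempty, because $w(P\cap T)<\frac12\leq w(T)$.

Let $a_s=a(\lambda)$ with $\lambda_\sigma=k_\sigma s$ on $P$ and $\lambda_\sigma=0$ elsewhere. Let $b_t$ agree with $g_t$ on $Q$ and be the identity elsewhere. For $0<\delta<1$, let $O_\delta\subset X$ be the set of lattices containing a vector $z=(q,p)$ with
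\[
\height(z)<\delta,\qquad|p_\sigma|<\delta|q_\sigma|\quad(\sigma\in U).
\]
This set is open, and contains $\O_K^2g_t$ for large $t$.

\subsection{A large deviation estimate}

It is essential that the exponent $c$ below does not depend on $\delta$.

\begin{lemma}\label{lem:ld}
There is $c\in(0,1)$ such that for every $\delta$ there is $N\in\N$ with the following property. Let $Y\subset K_S$ be a ball, and let $Y_n$ be the set of $y\in Y$ with
\[
\Lambda u(y)a_sb_t\notin O_\delta\qquad\text{for all integers }s\in[n,n+N]\text{ and all }t\in[\tau's,\tau''s].
\]
Then $Y_n$ has Lebesgue measure $O_{\delta,Y}(2^{-cn})$.
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant probability measure on $X$, and let $\pi$ be the representation by right translations on the space $L^2_0(X)$ of functions of mean zero. We use two known facts. First, $a_1$ is ergodic, by Moore's theorem. Second, for each $\sigma$, the coefficients $\langle\pi(g)f,f'\rangle$ tend to zero as $g\to\infty$ in $\SL_2(K_\sigma)$, uniformly over unit vectors $f,f'$ fixed by the standard maximal compact subgroup of that factor. This is the spectral gap for congruence quotients \cite{GJ,CHH}; see also \cite[\S3]{KM}.

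Let $G_Q=\prod_{\sigma\in Q}\SL_2(K_\sigma)$. Fix a compact neighbourhood $\mathcal N$ of the identity in its lower triangular subgroup, and put
\[
\cC=\{u(y)h:|y_\sigma|\leq1\ (\sigma\in Q),\ h\in\mathcal N\}\subset G_Q.
\]
The sets $b_{-t}\mathcal N^{-1}b_t\cC$, $t\geq0$, lie in a single operator norm ball of $G_Q$. Let $\nu$ be normalized Haar measure on this ball, and let $C_0=1/\nu(\cC)$. For $b=b_{t_*}$, define
\[
\mathcal Af(\Lambda')=\int f(\Lambda'bg)\,d\nu(g).
\]
The norm of $\mathcal A^2$ on $L^2_0(X)$ is at most $\|\pi(\nu)\pi(b)\pi(\nu)\|$. This tends to zero as $t_*\to\infty$, since $\nu$ is bi-invariant under the maximal compact subgroup. Fix $t_*$ so that this norm is at most $1/(4C_0^2)$ and $r_\sigma t_*\geq1$ on $Q$. This choice does not involve $\delta$.

Put $\Omega(\delta)=\{\Lambda':\Lambda'a_s\notin O_\delta\text{ for }s=0,\dots,N\}$. Elements of $\cC$ commute with $a_s$, are trivial on $U$, and distort heights boundedly. So there is $\delta'>0$, independent of $N$, with $\Omega(\delta/2)\cC\subset\Omega(\delta')$. By ergodicity, choose $N$ with $\mu(\Omega(\delta'))\leq1/(4C_0^2)$. Let $\chi$ denote multiplication by the indicator function of $\Omega(\delta')$. Splitting off the constants gives $\|\chi\mathcal A^2\chi\|\leq1/(2C_0^2)$ on $L^2(X)$.

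We claim that
\begin{equation}\label{eq:walk}
\mu\{\Lambda':\Lambda'b^i\in\Omega(\delta/2)\text{ for }0\leq i\leq2l\}\leq2^{-l}.
\end{equation}
Let $u(y_i)h_i$, $0\leq i\leq2l$, be independent and Haar distributed in $\cC$, and put
\[
\gamma_i=u(y_0)\,b\,u(y_1)\cdots b\,u(y_i)h_i,\qquad y^*_\sigma=\sum_{i=0}^{2l}2^{-ir_\sigma t_*}y_{i,\sigma}.
\]
Since $r_\sigma t_*\geq1$, we have $\gamma_i\in u(y^*)b^i\cC$. So if $\Lambda'u(y^*)$ lies in the set in \eqref{eq:walk}, then $\Lambda'\gamma_i\in\Omega(\delta')$ for all $i$. By invariance of $\mu$, the left side of \eqref{eq:walk} is at most
\[
\mathbb E\,\mu\{\Lambda':\Lambda'\gamma_0^{-1}\gamma_{2i}\in\Omega(\delta')\text{ for }0\leq i\leq l\}.
\]
Now $\gamma_{i-1}^{-1}\gamma_i=b\,(b^{-1}h_{i-1}^{-1}b)\,u(y_i)h_i$. Given the earlier choices, its law is at most $C_0$ times the law of $bg$, where $g$ has law $\nu$. The expectation is therefore at most $C_0^{2l}\|\chi\mathcal A^2\chi\|^l\leq2^{-l}$, as claimed.

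Finally, cover $Y$ by finitely many balls on which $(y,h)\mapsto\Lambda u(y)h$ is injective, where $h$ ranges over a small neighbourhood of the identity in the lower triangular subgroup of $\SL_2(K_S)$. For $s,t\geq0$, the element $(a_sb_t)^{-1}ha_sb_t$ is lower triangular and remains near the identity. Its inverse therefore maps $O_{\delta/2}$ into $O_\delta$. Hence for $y\in Y_n$ the lattice $\Lambda u(y)ha_nb_{\tau'(n+N)}$ belongs to the set in \eqref{eq:walk}, provided $2lt_*\leq\tau''n-\tau'(n+N)$. The lemma follows with $c=\min(\frac12,(\tau''-\tau')/(2t_*))$.
\end{proof}

\subsection{The curve}

We construct smooth curves $\phi^i$, with $(\phi^i_\sigma)'=1$ on $T$, and finite nonempty families $\cJ_i$ of disjoint closed intervals. The coordinates of $\phi^i$ outside $T$ will be constant on each member of $\cJ_i$. Let $\lambda_i>0$ be the least length of a member. Start with $\phi^0_\sigma(x)=x$ on $T$, $\phi^0_\sigma=0$ elsewhere, and $\cJ_0=\{[0,1]\}$.

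Given stage $i$, take a small $\delta=\delta_i$, the corresponding $N$, and a large $n=n_i\geq i$. Let $Y$ be a ball containing the $1$-neighbourhood of $\phi^i([0,1])$. By Lemma \ref{lem:ld} and Fubini's theorem, there is $y$ with $\|y\|<\delta$ such that the curve $\psi=\phi^i+y$ lies in $Y_n$ only on a set of measure $O(2^{-cn})$. Here and in the next paragraph, implied constants do not depend on $n$.

Call a dyadic interval $D$ of level $s\in[n,n+N]$ \emph{good} if it lies in a member of $\cJ_i$ and
\begin{equation}\label{eq:good}
\Lambda u(\psi(x_D))a_sb_t\in O_\delta\qquad\text{for some }x_D\in D\text{ and }t\in[\tau's,\tau''s].
\end{equation}
Call a dyadic interval of level $n$ \emph{defective} if it meets $\bigcup\cJ_i$ and is not a union of good intervals. A defective interval contains either an endpoint of a member of $\cJ_i$, or an interval of level $n+N$ which $\psi$ maps into $Y_n$. So there are $O(2^{(1-c)n})$ of them. Put $\rho_i=2^{-(1-c/2)n}$, and let $\mathcal E_i$ be the closed $\rho_i$-neighbourhood of their union. Its measure is $O(2^{-cn/2})$. We take $n$ so large that
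\begin{equation}\label{eq:small}
\max(|\mathcal E_i|,\rho_i)\leq2^{-cn/4}\lambda_i.
\end{equation}
In particular, good intervals exist.

The maximal good intervals have disjoint interiors. For each such $D$, let $D^\circ$ be the concentric closed interval of length $(1-\frac1{i+2})|D|$. These form $\cJ_{i+1}$. Choose $v=(q,p)\in\Lambda$ such that $z=vu(\psi(x_D))a_sb_t$ witnesses \eqref{eq:good}. For $\sigma\in U$, the function $\psi_\sigma$ is constant on $D$, and
\[
|\psi_\sigma(x_D)+p_\sigma/q_\sigma|<\delta|D|^k.
\]
Add to $\psi_\sigma$ a multiple of a rescaled bump function, supported in the interior of $D$ and equal to $1$ on $D^\circ$, so that the result equals $-p_\sigma/q_\sigma$ on $D^\circ$. Doing this for all $D$ and all $\sigma\in U$ defines $\phi^{i+1}$. The supports are disjoint, so
\[
\|\phi^{i+1}-\phi^i\|_{C^k}\leq C_i\delta,
\]
with $C_i$ independent of $\delta$, $N$ and $n$.

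For $x\in D^\circ$, the component of $vu(\phi^{i+1}(x))g_t$ at $\sigma$ has norm at most
\[
\begin{cases}
2^{-(r_\sigma t-ks)/2}\|z_\sigma\|&\text{if }\sigma\in U,\\
2\cdot2^{(r_\sigma t-s)/2}\|z_\sigma\|&\text{if }\sigma\in P\cap T,\\
2\|z_\sigma\|&\text{if }\sigma\notin P.
\end{cases}
\]
In the first case the second entry vanishes. In the second we use $|x-x_D|\leq2^{-s}$. In the third, either $\sigma\in T$ and $r_\sigma t\leq s$, or the coordinate is constant on $D$. Multiplying gives
\begin{equation}\label{eq:deep}
\height(vu(\phi^{i+1}(x))g_t)\leq2^d\,2^{sF(t/s)/2}\height(z)<2^d\delta_i.
\end{equation}

At each stage, the bounds by $2^d\delta_i$ in \eqref{eq:deep} are finitely many strict inequalities on compact intervals. They survive a small uniform change of the curve. If $\delta_i\to0$ fast enough, the $\phi^i$ therefore converge in $C^k$ to a curve $\phi$ satisfying all of them. Then $\phi'_\sigma\equiv1$ on $T$, and $\bigcap_i\bigcup\cJ_i$ does not meet $\cB(\phi,\Lambda)$.

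\subsection{A strategy for Player A}

Given $\alpha$, let $\beta=1/M$, where $M\geq12$ is an integer with $\log(1/\alpha)\leq\frac c8\log M$. Say that Player A has \emph{reached stage $i$} on playing an interval of length at least $\alpha\beta\lambda_i/4$ inside a member of $\cJ_i$. Any given stage can be reached with the opening move. So it suffices to pass from stage $i$ to stage $i+1$ for all $i$ large in terms of $\alpha$ and $\beta$. Write $n=n_i$.

By \eqref{eq:small}, the current interval is longer than $\rho_i$, and $\mathcal E_i$ has density at most $4(\alpha\beta)^{-1}2^{-cn/4}$ in it. In each round, Player A cuts the interval of Player B into $M$ equal parts and selects one in which $\mathcal E_i$ has least density. The density grows by a factor of at most $1/\alpha$ per round. After at most $1+n/\log_2M$ rounds, the interval $A$ of Player A satisfies $\alpha\beta\rho_i<|A|\leq\rho_i$. The density is then at most $4\alpha^{-2}\beta^{-1}2^{-cn/8}<1$. Hence $A$ meets no defective interval, and is covered by maximal good intervals. These have length at most $2^{-n}\leq|A|$.

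From now on, Player A maintains the condition that every maximal good interval meeting $A$ has length at most $4|A|$. Let $B\subset A$ be the next move of Player B. If all maximal good intervals meeting the middle third of $B$ are shorter than $4\beta|B|$, Player A moves inside that third, and the condition persists. This cannot happen forever, since there are finitely many good intervals.

Otherwise, some maximal good $D$ meeting the middle third has $|D|\geq4\beta|B|$. Then
\[
|D\cap B|\geq\min(|D|,|B|/3)\geq4\beta|B|,\qquad|D\setminus D^\circ|\leq\frac{4|A|}{i+2}\leq\beta|B|.
\]
So Player A can move inside $D^\circ\cap B$. The new interval has length $\alpha\beta|A|\geq\alpha\beta|D|/4\geq\alpha\beta\lambda_{i+1}/4$, and stage $i+1$ is reached.

Thus for every $\alpha$ there is a $\beta$ for which Player A keeps the outcome in $[0,1]\setminus\cB(\phi,\Lambda)$. This proves Theorem \ref{thm:main1}(b). \qed

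\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{Deterministic simulation in LOGSPACE}, Proc. 19th ACM Symposium on Theory of Computing (1987), 132--140.

\bibitem{An} J. An, \emph{Badziahin--Pollington--Velani's theorem and Schmidt's game}, Bull. Lond. Math. Soc. 45 (2013), 721--733.

\bibitem{AGGL} J. An, A. Ghosh, L. Guan and T. Ly, \emph{Bounded orbits of diagonalizable flows on finite volume quotients of products of $\SL_2(\R)$}, arXiv:1611.06470.

\bibitem{BPV} D. Badziahin, A. Pollington and S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. 174 (2011), 1837--1883.

\bibitem{BNY} V. Beresnevich, E. Nesharim and L. Yang, \emph{Winning property of badly approximable points on curves}, arXiv:2005.02128.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

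\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem{DS} S. Datta and L. Shao, \emph{Hyperplane winning for bad in manifolds}, arXiv:2610.12037.

\bibitem{EGL} M. Einsiedler, A. Ghosh and B. Lytle, \emph{Badly approximable vectors, $C^1$ curves and number fields}, Ergodic Theory Dynam. Systems 36 (2016), 1851--1864.

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. 254 (2018), no. 1215.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem{Kh} O. Khalil, \emph{Bounded and divergent trajectories and expanding curves on homogeneous spaces}, arXiv:1806.06832.

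\bibitem{KL} D. Kleinbock and T. Ly, \emph{Badly approximable $S$-numbers and absolute Schmidt games}, J. Number Theory 164 (2016), 13--42.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

\bibitem{M} C. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. 20 (2010), 726--740.

\bibitem{Sa} G. Sawant, \emph{Weighted badly approximable complex vectors and bounded orbits of certain diagonalizable flows}, arXiv:2205.11778.

\bibitem{S} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{W} C. Wu, \emph{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.

\end{thebibliography}

\end{document}
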